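\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{nota}{Notations}

\begin{document}

\title{Inverse spectral problem for radial Dirac operators:\\ the set of energy levels determines the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirac operator on the unit ball or the unit disc, with the MIT bag boundary condition and a smooth radial potential having electric, scalar and magnetic parts. We prove that the set of its positive eigenvalues determines all three parts. No smallness is assumed, and no norming constant, angular momentum or multiplicity is given. The set may even be altered on a part of density zero. Coulomb singularities are allowed, and the only ambiguity is then an integer Aharonov--Bohm term. The main step is arithmetic: by the determinant method, almost every coincidence between two radial spectra comes from a bounded shift of the quantum numbers.
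\end{abstract}

\section{Introduction}

A Dirac operator on the unit ball of $\R^3$ with a spherically symmetric potential splits into partial waves (see \cite{tha}, section 4.6). These are the singular systems
\begin{equation}\label{Ha}
H_a(V)Y:=\left(\begin{bmatrix}0&-1\\1&0\end{bmatrix}\frac{d}{dx}
-\frac ax\begin{bmatrix}0&1\\1&0\end{bmatrix}
+\begin{bmatrix}v-q&p\\p&v+q\end{bmatrix}\right)Y=\lambda Y,\qquad x\in(0,1],
\end{equation}
where $a$ runs over $\mathbb A=\Z\setminus\{0\}$ and $H_a$ occurs $2|a|$ times. In $V=(v,p,q)$, the function $v$ is the electric potential, $-q$ is the mass plus the scalar potential, and $p$ is the anomalous magnetic term. On the unit disc one finds the same systems with $\mathbb A=\Z+\frac12$, and $p$ is the magnetic potential. We treat both cases together, with the MIT bag (or infinite mass) condition
\begin{equation}\label{bag}
Y_1(1)+Y_2(1)=0 .
\end{equation}
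The energy levels of the particle form the set
$$\Sigma(V)=\{\lambda>0:\ \lambda\text{ is an eigenvalue of }H_a(V)\text{ for some }a\in\mathbb A\}.$$

The inverse problem has mostly been studied one partial wave at a time, with additional data. Following P\"oschel and Trubowitz \cite{pt}, Gr\'ebert and Guillot \cite{gg} treated the regular AKNS system ($a=0$, $v=0$). Serier \cite{ser} started from the Dirac operator on the ball with an electric potential and turned to the AKNS form $v=0$. For each integer $a\geq0$ he proved that eigenvalues and norming constants are local coordinates on $L^2\times L^2$ and determine $(p,q)$ in $H^1\times H^1$. Albeverio, Hryniv and Mykytyuk \cite{ahm} then solved the reconstruction problem, and Eckhardt, Kostenko and Teschl \cite{ekt} obtained uniqueness from the spectral measure in great generality.

Norming constants cannot be read from energy levels, so one would like to do without them. For the Schr\"odinger operator, Carlson and Shubin \cite{cs} and Rundell and Sacks \cite{rs} replaced them by the spectrum of a second angular momentum. Gobin, Gr\'ebert, Helffer and Nicoleau \cite{gghn1} proved local uniqueness for some pairs of angular momenta, and global uniqueness from the labelled spectra of a M\"untz sequence of them. For \eqref{Ha} with $v=0$, their results hold near the zero potential: they concern the pairs $(0,1)$, $(1,2)$, $(0,3)$ with $Y_2(1)=0$ in \cite{gghn2}, and the pair $(0,1)$ with condition \eqref{bag} in \cite{gghn3}. When the angular momenta are not given, the usual tool is the wave trace, as in Zelditch \cite{zel}, Eskin and Ralston \cite{er}, and de Hoop, Ilmavirta and Katsnelson \cite{hik}. A trace requires the multiplicities.

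We show that the bare set $\Sigma(V)$ determines $v$, $p$ and $q$, globally. This set has of the order of $T^2$ points in $[0,T]$. Theorem \ref{main} says that for two different bounded potentials, smooth on $(0,1]$, there is $c>0$ such that
\begin{equation}\label{intro}
\#\Big(\big(\Sigma(V)\,\triangle\,\Sigma(\tilde V)\big)\cap[0,T]\Big)\geq c\,T^2\qquad\text{for all large }T,
\end{equation}
where $\triangle$ is the symmetric difference. If Coulomb singularities are admitted, \eqref{intro} fails exactly when $\tilde V-V=(0,N/x,0)$ with $N\in\Z$. Unlike \cite{ser,gghn2,gghn3}, we use infinitely many partial waves and we need smoothness away from the centre.

The difficulty is that a common point of two spectra may carry unrelated quantum numbers on the two sides. We prove that this almost never happens (Theorem \ref{coinc}). The reason is that the action integral of the circular billiard is transcendental, which lets us use the determinant method of Bombieri and Pila \cite{bp}. As a by-product, almost no eigenvalue is accidentally degenerate, whatever the electric and scalar potentials (Corollary \ref{bourget}). This is a density version, with potentials, of Siegel's theorem that Bessel functions of distinct non-negative integer orders have no common positive zero (\cite{wat}, 15.28). Once the quantum numbers are matched, asymptotics give $V$ near the boundary. Analyticity in the angular momentum then carries this information to the centre.

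\section{The direct spectral problem}

\begin{nota}
Let $\V$ be the set of triples $V=(v,p,q)$ of real $C^\infty$ functions on $(0,1]$, each of the form $\mathrm{const}/x+O(1)$ as $x\to0$. We denote by $M$ an upper bound of $x(|v|+|p|+|q|)$ for the potentials under consideration. For finitely many $a$ a boundary condition may be needed at $0$; any self-adjoint one can be chosen. A \emph{mode} is a pair $(a,\lambda)$ where $a\in\mathbb A$ and $\lambda>0$ is an eigenvalue of $H_a(V)$. A tilde marks the objects attached to a second potential $\tilde V$. The Abel transform (see the appendix) is
$$\Ab g(s)=\int_s^1\frac{x\,g(x)}{\sqrt{x^2-s^2}}\,dx .$$
\end{nota}

\subsection{The regular solution}

Write $a=\sigma k$ with $\sigma=\pm1$ and $k>0$. Put $Z=Y$ if $\sigma=1$ and $Z=(Y_2,-Y_1)$ if $\sigma=-1$. Then \eqref{Ha}--\eqref{bag} become
\begin{equation}\label{sysZ}
Z'=\begin{bmatrix}k/x-\sigma p&\lambda-v-\sigma q\\-(\lambda-v+\sigma q)&-(k/x-\sigma p)\end{bmatrix}Z,
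\qquad Z_1(1)+\sigma Z_2(1)=0,
\end{equation}
and $m=-Z_2/Z_1$ satisfies
\begin{equation}\label{ric}
m'=(\lambda-v+\sigma q)-2(k/x-\sigma p)\,m+(\lambda-v-\sigma q)\,m^2 .
\end{equation}
For $0<r\leq1$ let $\Omega_r=\{(k,\lambda)\in\C^2:\ \re k>r|\lambda|+M\}$.

\begin{lem}\label{lem-ric}
For $(k,\lambda)\in\Omega_r$, equation \eqref{ric} has exactly one solution $m_\sigma(x,k,\lambda)$ on $(0,r]$ with $|m_\sigma|\leq1$. It satisfies $|m_\sigma|<1$ and is holomorphic in $(k,\lambda)$.
\end{lem}

\begin{proof}
Let $\mu=\re k-r|\lambda|-M>0$. At a point $x\le r$ where $|m|=1$ we have $\re(\bar mm')\leq-2\mu/x$. Hence the solution $m^\varepsilon$ vanishing at $\varepsilon$ stays in the unit disc on $[\varepsilon,r]$, and a solution with $|m|\le1$ on $(0,r]$ never touches the unit circle. The difference of two solutions lying in the closed disc on $[\varepsilon,x]$ solves a linear equation whose coefficient at $t$ has real part at most $-2\mu/t$. So this difference is at most $2(\varepsilon/x)^{2\mu}$ at $x$. This gives uniqueness, and the locally uniform convergence on $\Omega_r$ of the holomorphic functions $m^\varepsilon(x)$.
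\end{proof}

Let $k\geq M+1$ and $\lambda$ be real, and take $r$ so small that $\mu>1/2$. We obtain a solution $Z=Z_1\cdot(1,-m_\sigma)$ of the system, with $Z_1>0$ on $(0,r]$, from
\begin{equation}\label{logder}
Z_1'/Z_1=k/x-\sigma p-(\lambda-v-\sigma q)m_\sigma\geq\mu/x .
\end{equation}
We extend it to $(0,1]$ and call it the \emph{regular solution}. It is $O(x^\mu)$ at $0$. The Wronskian being constant, no independent solution is square integrable. Thus $\lambda$ is an eigenvalue if and only if $Z$ satisfies the boundary condition in \eqref{sysZ}.

Write $Z=|Z|(\cos\theta,-\sin\theta)$, with $\theta$ continuous and equal to $\arctan m_\sigma$ near $0$. The equation and the usual Wronskian identity give
\begin{equation}\label{prufer}
\theta'=\lambda-v+\sigma q\cos2\theta-(k/x-\sigma p)\sin2\theta,\qquad
\partial_\lambda\theta(1,\lambda)=\frac{\int_0^1|Z|^2}{|Z(1)|^2}>0 .
\end{equation}
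The eigenvalues are the solutions of $\theta(1,\lambda)\in\sigma\pi/4+\pi\Z$. In particular, $Z_1(1)$ has opposite signs at two consecutive eigenvalues.

\subsection{Counting eigenvalues}

\begin{lem}\label{count}
\begin{enumerate}[(a)]
\item Let $k\geq2M+1$. The number of eigenvalues of $H_{\sigma k}(V)$ in $[0,T]$ is zero if $T<k-M$, and at most $1+2(T-k+M)$ otherwise.
\item For each fixed real $a$, the operator $H_a(V)$ has $o(T^2)$ eigenvalues in $[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{lem-ric}, $|\theta(1,\lambda)|<\pi/4$ for $|\lambda|<k-M$. Let $T\geq k-M$ and $r=(k-M)/T$. Then $\theta(r,T)\leq\pi/4$, and $\theta'\leq T+(k+M)/r\leq4T$ on $[r,1]$. So $\theta(1,T)\leq\pi/4+4(T-k+M)$, and we conclude by monotonicity in $\lambda$.

(b) If $0$ is in the limit circle case, the resolvent is Hilbert--Schmidt (see \cite{wei}), which is enough. Otherwise, write the system for $0\le\lambda\le T$ as $Y'=(\Gamma/x+O(T))Y$, with $\Gamma$ constant, real and traceless. Bounded terms do not affect the limit point property, so $\Gamma$ has real eigenvalues $\pm\nu$ with $\nu\geq1/2$. In a basis diagonalizing $\Gamma$, the proof of Lemma \ref{lem-ric} applies on $(0,c/T]$ for a small $c>0$. The angle of the solution that tends to zero at the origin therefore stays in a fixed bounded interval for $x\le c/T$. Its derivative is $O(T)$ on $[c/T,1]$, and its value at $1$ is monotone in $\lambda$. Hence there are $O(T)$ eigenvalues in $[0,T]$.
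\end{proof}

\subsection{The quantization rule}

We now let $k$ and $\lambda$ grow together. Throughout, we set
$$h=1/\lambda,\qquad s=k/\lambda=\cos\alpha,\qquad S(\alpha)=\sin\alpha-\alpha\cos\alpha=\int_s^1\sqrt{1-s^2/x^2}\,dx .$$
We need the Bohr--Sommerfeld rule to all orders, and its first terms explicitly. The proof follows the turning point method of Langer and Cherry (see \cite{che} and \cite{olv}, chapter 11).

\begin{thm}\label{quant}
Let $V\in\V$ and let $I\subset(0,\pi/2)$ be a compact interval. For $\lambda$ large and $\alpha\in I$ there is a continuous real function $\Theta_\sigma(k,\lambda)$ with the following properties.
\begin{enumerate}[(a)]
\item $\lambda$ is an eigenvalue of $H_{\sigma k}(V)$ if and only if $\Theta_\sigma(k,\lambda)=\pi n$ with $n\in\Z$. For given $k$ and $n$ this equation has at most one solution.
\item Uniformly on $I$, $\Theta_\sigma(k,\lambda)=h^{-1}G_\sigma(\alpha,h)+O(h^\infty)$, where $G_\sigma$ is smooth up to $h=0$ and $G_\sigma=S+h\phi_\sigma+h^2\psi_\sigma+O(h^3)$. The coefficients do not depend on $I$, and
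\begin{equation}\label{phi}
\phi_\sigma(\alpha)=-\frac{\sigma\pi}4-\Ab v(s)+\sigma s\,\Ab(p/x)(s).
\end{equation}
\item If $v=\tilde v$ and $p=\tilde p$ on $[s,1]$, then, with $f=q-\tilde q$,
\begin{equation}\label{psi}
2\big(\psi_\sigma-\tilde\psi_\sigma\big)(\alpha)=\frac{1+\sigma s}{\sin\alpha}\,f(1)-\Ab(q^2-\tilde q^2)(s)-\sigma s\,\Ab(f'/x)(s).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\emph{A scalar equation.} Let $x_1=\frac12\min_I\cos\alpha$. On $[x_1,1]$ put
$$B=\lambda-v-\sigma q,\qquad A=k/x-\sigma p-B'/(2B),\qquad w=B^{-1/2}Z_1 .$$
Then $w'=Aw+B^{1/2}Z_2$, and \eqref{sysZ} becomes $h^2w''=Qw$, $hw'(1)=b\,w(1)$, where
$$Q=h^2(A^2+A')-(1-hv)^2+h^2q^2,\qquad b=h(A-\sigma B)(1).$$
Both are smooth in $(x,s,h)$ up to $h=0$. We find $b=s-\sigma+h(q+\sigma v-\sigma p)(1)+O(h^2)$ and $Q\sim\sum h^jQ_j$, with
$$Q_0=\frac{s^2}{x^2}-1,\qquad Q_1=2v-\frac{2\sigma sp}x-\frac s{x^2},\qquad
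Q_2=p^2+q^2-v^2-\sigma p'+\frac sx(v'+\sigma q').$$

\emph{Comparison functions.} We look for $\zeta\sim\sum h^j\zeta_j(x,s)$ such that
\begin{equation}\label{cherry}
\zeta\,\zeta'^2-h^2\zeta'^{1/2}\big(\zeta'^{-1/2}\big)''=-Q+O(h^\infty).
\end{equation}
The only zero of $Q_0$ is $x=s$, and it is simple. So $\zeta_0\zeta_0'^2=-Q_0$ has a smooth solution with $\zeta_0'>0$, vanishing at $x=s$. For $j\geq1$ the equation reads $2\zeta_0\zeta_0'\zeta_j'+\zeta_0'^2\zeta_j=g_j$. Here $g_1=-Q_1$, and $g_j+Q_j$ is a fixed differential expression in $\zeta_0,\dots,\zeta_{j-1}$. In the variable $t=\zeta_0$, its smooth solution is $\zeta_j(t)=\int_0^1(g_j/\zeta_0'^2)(t\tau^2)\,d\tau$. For $x>s$ this means
\begin{equation}\label{zetaj}
\zeta_0^{1/2}\zeta_j=\int_s^x\frac{g_j}{2\sqrt{-Q_0}} .
\end{equation}
Borel's lemma gives a smooth $\zeta(x,s,h)$ satisfying \eqref{cherry}. The functions
$$w_0=\zeta'^{-1/2}\operatorname{Ai}(-h^{-2/3}\zeta),\qquad w_1=\zeta'^{-1/2}\operatorname{Bi}(-h^{-2/3}\zeta)$$
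then solve one and the same equation $h^2y''=(Q+O(h^\infty))y$. Their Wronskian is $-h^{-2/3}/\pi$. They satisfy $|w_0|\leq C/\varpi$ and $|w_1|\leq C\varpi$, where $\varpi=\exp\big(\frac2{3h}\max(-\zeta,0)^{3/2}\big)$ is non-increasing in $x$.

\emph{The regular solution.} Write $(w,w')=c_0(w_0,w_0')+c_1(w_1,w_1')$. At $x_1$, Lemma \ref{lem-ric} and $s/x_1\geq2$ give $\frac12\leq hw'/w=h(A-Bm_\sigma)\leq C$. At the same point, $hw_0'/w_0\to\sqrt{Q_0}$ and $hw_1'/w_1\to-\sqrt{Q_0}$. After multiplying $w$ by a positive number, we thus have $c_0(x_1)=1$ and $|c_1(x_1)|\leq C\varpi(x_1)^{-2}=O(h^\infty)$. Variation of constants gives
$$|c_0'|+\varpi^2|c_1'|\leq O(h^\infty)\big(|c_0|+\varpi^2|c_1|\big).$$
Since $\varpi$ is non-increasing, Gronwall's lemma bounds $|c_0|+\varpi^2|c_1|$. Hence $c_0(1)+ic_1(1)=1+O(h^\infty)$.

\emph{The phase.} Near $x=1$ let $\xi=\frac23\zeta^{3/2}\sim\sum h^j\xi_j$. The expansions of the Airy functions, which can be differentiated term by term, give
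$$W:=w_1+iw_0=\pi^{-1/2}h^{1/6}\,\xi'^{-1/2}\,e^{i(\xi/h+\pi/4)}\,\chi(h/\xi),$$
where $\chi$ is a fixed smooth function on $[0,\infty)$ with $\chi(0)=1$. At $x=1$,
$$w=\im\big((c_0+ic_1)W\big),\qquad hw'-bw=\im\big((c_0+ic_1)W\,\Xi\big),$$
where $\Xi=hW'/W-b=i\xi'-h\xi''/(2\xi')-b+O(h^2)$ is smooth in $(s,h)$. For $h=0$ we have $\Xi=\sigma-e^{-i\alpha}$. So $\omega=\arg\Xi$ lies in $(0,\pi)$ and equals $\frac{3\pi}4-\frac{\sigma\pi}4-\frac\alpha2+O(h)$. With all terms taken at $x=1$, we set
$$\Theta_\sigma=\xi/h+\omega-3\pi/4+\arg\chi(h/\xi)+\arg(c_0+ic_1).$$
The boundary condition is then $\sin\Theta_\sigma=0$. We have $\xi_0(1)=S$. By \eqref{zetaj} and \eqref{abel2}, $\xi_1(1)=-\Ab v+\sigma s\Ab(p/x)+\alpha/2$. This proves (b).

If $\Theta_\sigma=\pi n$, then $w(1)$ has the sign of $\sin(\Theta_\sigma+\pi-\omega)$, which is $(-1)^n$. For fixed $k$, the $\lambda$-derivative of $h^{-1}G_\sigma$ is $\sin\alpha+O(h)$. So two solutions of $\Theta_\sigma=\pi n$ would be $O(h^\infty)$ apart, and every eigenvalue between them would have the same $n$. This contradicts the alternation of the sign of $Z_1(1)$, and (a) follows.

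In case (c), $\zeta_0$ and $\zeta_1$ are the same on $[s,1]$ for both potentials. By \eqref{zetaj}, $(\xi_2-\tilde\xi_2)(1)=-\frac12\Ab(Q_2-\tilde Q_2)$. Moreover $\Xi-\tilde\Xi=-hf(1)+O(h^2)$, so that
$$\omega-\tilde\omega=-hf(1)\im\frac1{\sigma-e^{-i\alpha}}+O(h^2)=hf(1)\frac{1+\sigma s}{2\sin\alpha}+O(h^2).$$
Adding the two contributions gives \eqref{psi}.
\end{proof}

\section{Spectral data}

\subsection{Quantum numbers}

\begin{nota}
Every $u\in(0,\infty)^2$ can be written in exactly one way as
$$u=\Lambda\cdot\big(\cos\alpha,\ S(\alpha)/\pi\big),\qquad\Lambda>0,\quad0<\alpha<\pi/2,$$
because $\pi u_2/u_1=\tan\alpha-\alpha$. The functions $\Lambda(u)$ and $\alpha(u)$ are real-analytic and homogeneous of degrees $1$ and $0$. Differentiation gives
$$\partial_2\alpha>0,\qquad\nabla\Lambda=\gamma(\alpha):=\frac{(\alpha,\pi)}{\sin\alpha}.$$
A \emph{square} means a closed square in $(0,\infty)^2$ with sides parallel to the axes. A family $(F_T)$ of real functions, defined for large $T$, is \emph{admissible} on a square $\K$ if $T(F_T-\Lambda)$ is bounded in $C^\infty$ on a neighbourhood of $\K$. The points $z=(k,n)$ of $\LL=\mathbb A\times\Z$ are called \emph{labels}.
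\end{nota}

\begin{prop}\label{labels}
Let $V\in\V$.
\begin{enumerate}[(a)]
\item Let $\K$ be a square. For $T$ large and $z=(k,n)\in\LL\cap T\K$, the equation $\Theta_\sigma(k,\lambda)=\pi n$ has a unique solution $\lambda_\sigma(z)$. There is an admissible family on $\K$ such that $\lambda_\sigma(z)=TF_T(z/T)$ for all these $z$.
\item For every $\varepsilon>0$ there is a square $\K$ such that, for $T$ large, all but $\varepsilon T^2$ modes with $\lambda\leq T$ are of the form $(\sigma k,\lambda_\sigma(z))$ with $z\in\LL\cap T\K$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose $I$ containing $\alpha(\K)$ in its interior. By the implicit function theorem, the equation $\mu\,G_\sigma(\arccos(u_1/\mu),\eta/\mu)=\pi u_2$ has a smooth solution $\mu=F(u,\eta)$ for $u$ near $\K$ and small $\eta\geq0$, with $F(u,0)=\Lambda(u)$. Theorem \ref{quant} and the intermediate value theorem give $\lambda_\sigma(z)=TF(z/T,1/T)+\varepsilon_z$, with $\varepsilon_z=O(T^{-\infty})$ uniformly. Take a smooth $\beta$ supported in $\{|u|<1\}$ with $\beta(0)=1$, and set $F_T(u)=F(u,1/T)+T^{-1}\sum_z\varepsilon_z\,\beta(Tu-z)$.

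(b) By Lemma \ref{count}, at most $C\delta T^2+o(T^2)$ modes with $\lambda\le T$ satisfy $k\leq\delta T$ or $\lambda\leq k+\delta T$. For the others, $\delta\le k/\lambda\le1-\delta$, so Theorem \ref{quant} gives an integer $n=\lambda S(\alpha)/\pi+O(1)$. Then $(k,n)/T$ lies in a square depending only on $\delta$.
\end{proof}

\subsection{Coincidences}

The next theorem is the arithmetic part of the paper. It depends only on the function $\Lambda$.

\begin{thm}\label{coinc}
Let $(F_T)$ and $(\tilde F_T)$ be admissible on a square $\K$, and let
$$\mathcal X_T=\big\{(z,z')\in(\LL\cap T\K)^2:\ F_T(z/T)=\tilde F_T(z'/T)\big\}.$$
There is a constant $C_0$ such that only $O(T^{2-1/50})$ labels $z$ belong to a pair $(z,z')\in\mathcal X_T$ with $|z'-z|>C_0$.
\end{thm}

The first step of the proof is the determinant method of \cite{bp}, in the form used in higher dimension by Pila \cite{pil}. The second step treats the zeros of a smooth function through a Taylor polynomial, an idea of Yomdin \cite{yom}. It uses the following bound.

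\begin{lem}[Wongkew \cite{won}]\label{wongkew}
Let $P\neq0$ be a real polynomial of degree at most $N$ on $\R^3$, and let $0<\rho\leq\delta$. In a ball of radius $\delta$, the points within distance $\rho$ of $\{P=0\}$ fill a volume at most $C_N\,\rho\,\delta^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{coinc}]
Set $R=T^{1/40}$ and $\delta=T^{-1/200}$. Consider the hypersurfaces
$$X=\{(u,u'):\Lambda(u)=\Lambda(u')\},\qquad X_T=\{(u,u'):F_T(u)=\tilde F_T(u')\}$$
of $\R^4$. Since $\partial_2\Lambda>0$, the implicit function theorem and compactness show that, for $T$ large, $X_T\cap\K^2$ is covered by a fixed finite number of graphs $\iota_T(y)=(y,f_T(y))$. Here $y=(u_1,u_2,u_1')$ runs over a closed cube $U$, and $\iota_T$ converges in $C^\infty(U)$ to a real-analytic graph $\iota$ contained in $X$. We divide each $U$ into $O(\delta^{-3})$ equal cubes $U'$ of side comparable to $\delta$. We divide each $U'$ into equal cubes of side comparable to $R/T$, called cells.

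\medskip\noindent\emph{Step 1: there is a fixed $d$ such that, for each $U'$, the points of $T^{-1}\mathcal X_T\cap\iota_T(U')$ are zeros of a real polynomial $P\ne0$ of degree at most $d$.}

Let $P_1,\dots,P_D$ be the monomials of degree at most $d$ in four variables, so that $D=\binom{d+4}4$. Take $D$ of our points $\iota_T(y_i)$ and form $\det\big(P_j(\iota_T(y_i))\big)$. Their coordinates lie in $(2T)^{-1}\Z$, so this determinant is zero or at least $(2T)^{-dD}$ in absolute value.

Let $b$ be the least possible sum of the degrees of $D$ distinct monomials in three variables. Then $b\geq cD^{4/3}\geq c'd^{4/3}D$. Expand each $P_j\circ\iota_T$ about the centre of $U'$ with a remainder $O(\delta^b)$, and develop the determinant by multilinearity. A non-zero term contains either a column of remainders or $D$ distinct monomials. So the determinant is $O(\delta^b)$. We fix $d$ so large that $b>200\,dD$. For $T$ large all these determinants vanish, which gives $P$. We normalize its coefficient vector to have length $1$.

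\medskip\noindent\emph{Step 2: the zeros of $g=P\circ\iota_T$ in $U'$ lie in $O((\delta T/R)^2)$ cells.}

No polynomial $P\neq0$ vanishes on an open part of $X$. Otherwise, by analytic continuation,
$$P\big(\mu\cos\alpha,\ \mu S(\alpha)/\pi,\ \mu\cos\alpha',\ \mu S(\alpha')/\pi\big)=0\qquad\text{for all }\mu,\alpha,\alpha'\in\C.$$
Adding $2\pi j$ to $\alpha$ and $2\pi j'$ to $\alpha'$ gives $P(u_1,u_2-2ju_1,u_1',u_2'-2j'u_1')=0$ for $(u,u')\in X$ and all integers $j,j'$. Then $P(u_1,\cdot,u_1',\cdot)=0$ for all $u_1,u_1'>0$, so $P=0$.

Thus for each normalized $P$ of degree at most $d$ and each $y\in U$, some derivative of $P\circ\iota$ is non-zero at $y$. By compactness there are $K$ and $c>0$, independent of $P$ and of large $T$, such that $\max_{|\nu|\leq K}|\partial^\nu g|\geq c$ on $U$. By Taylor's formula and the equivalence of norms on polynomials of degree at most $K$, on every cell we have
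$$\sup|g|\geq c'(R/T)^K>3T^{-K-1}.$$
Let $g^*$ be the Taylor polynomial of $g$ of order $200(K+1)$ at the centre of $U'$. For $T$ large, $|g-g^*|\leq T^{-K-1}$ on $U'$. If a cell contains a zero of $g$, the polynomial $(g^*)^2-4T^{-2K-2}$ takes both signs on it. So this polynomial is non-zero and vanishes somewhere in the cell. Lemma \ref{wongkew} gives the claim.

\medskip\noindent\emph{Step 3: most pairs are near the diagonal.}

By steps 1 and 2, the set $\mathcal X_T$ is a union of $O(T^2/(\delta R^2))$ groups, each of diameter $O(R)$ in $\R^4$. A group contained in a line has $O(R)$ points. Such groups contribute $O(T^2/(\delta R))=O(T^{2-1/50})$ pairs.

Let $(z,z')$ belong to a group not contained in a line. There are then two independent vectors $(e^j,e'^j)\in\Z^4$, $j=1,2$, of length $O(R)$, with $(z+e^j,z'+e'^j)\in\mathcal X_T$. Let $E$ and $E'$ be the $2\times2$ matrices with rows $e^j$ and $e'^j$. The block matrix $(E\ E')$ has rank $2$. Taylor's formula for $F_T$ and $\tilde F_T$ gives
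\begin{equation}\label{tangent}
E\,\gamma(\alpha(z))-E'\gamma(\alpha(z'))=O(R^2/T).
\end{equation}

Fix $E\neq E'$. Relation \eqref{tangent} remains true, with another constant, when $z$ is moved by a distance at most $1$. By Lemma \ref{lem-curve}, it confines $\alpha(z)$ to a set of measure $O(R\,(R^2/T)^{1/3})$. Comparing areas, we see that it holds for $O(R^2T^{5/3})$ labels $z$. There are $O(R^8)$ choices of $(E,E')$, which together give $O(T^{2-1/12})$ labels.

If $E=E'$, this matrix is invertible and \eqref{tangent} gives $\alpha(z)-\alpha(z')=O(R^3/T)$. Since $\Lambda(z)-\Lambda(z')=O(1)$, we get $z'-z=O(R^3)$.

\medskip\noindent\emph{Step 4: pairs near the diagonal.}

Fix $e\in\Z^2$ with $C_0<|e|\leq CR^3$. On the rectangle $\K\cap(\K-e/T)$ we have, in the $C^1$ norm and uniformly in $e$,
$$\Psi(u):=T\big(\tilde F_T(u+e/T)-F_T(u)\big)=e\cdot\gamma(\alpha(u))+O(1).$$
At a zero of $\Psi$, $e\cdot\gamma=O(1)$. It follows that $|e|\leq C(1+|e_1|)$ and
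$$\partial_2\Psi=\Big(\frac{e_1}{\sin\alpha}-(e\cdot\gamma)\cot\alpha\Big)\partial_2\alpha+O(1)=e_1\frac{\partial_2\alpha}{\sin\alpha}+O(1).$$
If $C_0$ is large, $\partial_2\Psi$ has the strict sign of $e_1$ at every zero. So $\Psi$ has at most one zero on each vertical line, and only $O(T)$ labels satisfy $(z,z+e)\in\mathcal X_T$. The sum over $e$ is $O(R^6T)$, which completes the proof.
\end{proof}

\subsection{Bounded shifts and degeneracies}

The bounded shifts left by Theorem \ref{coinc} are governed by the curves
\begin{equation}\label{J}
J_\sigma(\alpha)=\Big(\phi_\sigma'(\alpha),\ \frac{\phi_\sigma(\alpha)-\alpha\phi_\sigma'(\alpha)}\pi\Big)\in\R^2 .
\end{equation}

\begin{lem}\label{shift}
Let $\B$ be a square, $\sigma,\sigma'=\pm1$ and $e\in\Z^2$. If $\tilde J_{\sigma'}-J_\sigma$ does not take the value $e$ on $\alpha(\B)$, then $\lambda_\sigma(z)=\tilde\lambda_{\sigma'}(z+e)$ for only $O(T)$ labels $z\in T\B$.
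\end{lem}

\begin{proof}
At such a common eigenvalue, $\tilde\Theta_{\sigma'}(k+e_1,\lambda)-\Theta_\sigma(k,\lambda)=\pi e_2$. For fixed $\lambda$, the $k$-derivative of $\lambda S(\arccos(k/\lambda))$ is $-\arccos(k/\lambda)=-\alpha(z)+O(1/T)$. So the function
$$g(\alpha)=\tilde\phi_{\sigma'}(\alpha)-\phi_\sigma(\alpha)-e_1\alpha-\pi e_2$$
satisfies $g(\alpha(z))=O(1/T)$. The hypothesis says that $g$ and $g'$ have no common zero in $\alpha(\B)$. Hence $\alpha(z)$ is within $O(1/T)$ of one of finitely many values.
\end{proof}

\begin{coro}\label{bourget}
Let $V\in\V$. For all but $o(T^2)$ modes $(a,\lambda)$ with $\lambda\leq T$, the number $\lambda$ is an eigenvalue of no other $H_{a'}(V)$ with $aa'>0$. If $p=0$, this holds without the restriction $aa'>0$. Moreover
$$\tfrac18T^2-o(T^2)\leq\#\big(\Sigma(V)\cap[0,T]\big)\leq\tfrac14T^2+o(T^2),$$
and this number is asymptotic to $T^2/4$ if $p=0$.
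\end{coro}

\begin{proof}
Take $\K$ as in Proposition \ref{labels}(b), and apply Theorem \ref{coinc} and Lemma \ref{shift} with $\tilde V=V$ and $\sigma'=\sigma$. Apart from $O(T^{2-1/50})$ exceptions, a mode labelled in $T\K$ shares its eigenvalue with no other such mode of the same sign. If $p=0$, then $J_--J_+=(0,\frac12)\notin\Z^2$, so the opposite sign is excluded as well. Each of the remaining $\varepsilon T^2$ modes can share its eigenvalue with at most one non-exceptional mode of each sign. Let $\varepsilon\to0$. The counts follow because the region $\{\Lambda<1\}$ has area $\frac1\pi\int_0^1S(\arccos s)\,ds=\frac18$.
\end{proof}

\section{The inverse spectral problem}

We can now state and prove the uniqueness theorem.

\begin{thm}\label{main}
For $V,\tilde V\in\V$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\displaystyle\liminf_{T\to\infty}\ T^{-2}\,\#\Big(\big(\Sigma(V)\,\triangle\,\Sigma(\tilde V)\big)\cap[0,T]\Big)=0$;
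\item $\tilde v=v$, $\tilde q=q$ and $\tilde p=p+N/x$ for some $N\in\Z$.
\end{enumerate}
In particular, $V\mapsto\Sigma(V)$ is one-to-one on the potentials of $\V$ for which $p$ is bounded.
\end{thm}

As differential expressions, $H_{a+N}(v,p+N/x,q)=H_a(v,p,q)$. Under (b), the two families of operators therefore differ by finitely many members. By Lemma \ref{count}(b), the symmetric difference then has $o(T^2)$ points in $[0,T]$, which gives (a).

For the rest of this section we assume (a). We let $T\to\infty$ along a sequence that realizes the lower limit.

\subsection{Uniqueness near the boundary}

\begin{lem}\label{match}
Let $\B\subset\{\Lambda<1\}$ be a square and $\sigma=\pm1$. Let $\mathcal E$ be the set of $(\sigma',e)\in\{\pm1\}\times\Z^2$ such that $\tilde J_{\sigma'}-J_\sigma$ takes the value $e$ on $\alpha(\B)$. For all but $o(T^2)$ labels $z\in T\B$, there is $(\sigma',e)\in\mathcal E$ with $\lambda_\sigma(z)=\tilde\lambda_{\sigma'}(z+e)$.
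\end{lem}

\begin{proof}
For $T$ large the numbers $\lambda_\sigma(z)$ lie in $[0,T]$. After discarding $o(T^2)$ labels, they are distinct by Corollary \ref{bourget}, and then belong to $\Sigma(\tilde V)$ by (a). Fix $\varepsilon>0$, and choose $\K\supset\B$ for $\tilde V$ by Proposition \ref{labels}(b). After discarding at most $\varepsilon T^2$ further labels, $\lambda_\sigma(z)=\tilde\lambda_{\sigma'}(z')$ for some $\sigma'$ and some $z'\in T\K$. By Theorem \ref{coinc}, $|z'-z|\leq C_0$ with $o(T^2)$ exceptions. By Lemma \ref{shift}, each of the finitely many $(\sigma',e)\notin\mathcal E$ with $|e|\leq C_0$ occurs $O(T)$ times. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{boundary}
After subtracting an integer multiple of $1/x$ from $\tilde p$, there is $s_0=\cos\alpha_0\in(0,1)$ such that:
\begin{enumerate}[(i)]
\item for $\sigma=\pm1$ and every square $\B\subset\{\Lambda<1,\ \alpha<\alpha_0\}$, we have $\lambda_\sigma(z)=\tilde\lambda_\sigma(z)$ for all but $o(T^2)$ labels $z\in T\B$;
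\item $V=\tilde V$ on $[s_0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
The substitution $x=\sqrt{s^2+t^2}$ in \eqref{phi} turns the Abel integrals into integrals of smooth functions over $0\le t\le\sin\alpha$. So $\phi_\sigma$ is smooth up to $\alpha=0$, with $\phi_\sigma(0)=-\sigma\pi/4$.

\emph{The electric potential.} In Lemma \ref{match} the set $\mathcal E$ cannot be empty, however small $\B$ is. By continuity, for every $\alpha$ and $\sigma$, the point $J_\sigma(\alpha)$ is congruent modulo $\Z^2$ to $\tilde J_+(\alpha)$ or to $\tilde J_-(\alpha)$. The same holds with $V$ and $\tilde V$ exchanged. Hence
\begin{equation}\label{sets}
\{J_+(\alpha),J_-(\alpha)\}=\{\tilde J_+(\alpha),\tilde J_-(\alpha)\}\quad\text{in }\R^2/\Z^2,\qquad0<\alpha<\pi/2 .
\end{equation}
In particular $J_++J_-\equiv\tilde J_++\tilde J_-$. So the function
$$\tilde\phi_++\tilde\phi_--\phi_+-\phi_-=2\,\Ab(v-\tilde v)(\cos\alpha)$$
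has a continuous derivative with integer values. It vanishes at $0$, hence equals $j\alpha$ for a constant $j$. By \eqref{abel1} and \eqref{abel2}, $2(v-\tilde v)=j\,\mathsf K$, where $\mathsf K(x)\sim\frac2\pi\ln(1/x)$ as $x\to0$. But $v-\tilde v=\mathrm{const}/x+O(1)$. Therefore $j=0$ and $v=\tilde v$ on $(0,1]$.

\emph{The magnetic potential.} The second components of $J_\sigma$ and $\tilde J_\sigma$ tend to $-\sigma/4$ as $\alpha\to0$. So there is $\alpha_0$ such that $\tilde J_{-\sigma}-J_\sigma\notin\Z^2$ on $(0,\alpha_0)$, for both signs. By \eqref{sets}, $\tilde J_\sigma-J_\sigma$ is then a constant integer vector on this interval, and its second component is $0$. With $v=\tilde v$, this says that
$$s\,\Ab\big((\tilde p-p)/x\big)(s)=N\arccos s,\qquad s_0<s<1,$$
for some $N\in\Z$. By \eqref{abel1} and \eqref{abel2}, $\tilde p-p=N/x$ on $[s_0,1]$.

We replace $\tilde p$ by $\tilde p-N/x$. As seen after Theorem \ref{main}, this preserves (a) along our sequence. It translates $\tilde J_\sigma$ by the integer vector $(-\sigma N,0)$, so that now $\tilde J_\sigma=J_\sigma$ on $(0,\alpha_0)$. For the squares in (i) we thus have $\mathcal E=\{(\sigma,0)\}$, and (i) follows from Lemma \ref{match}.

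\emph{The scalar potential.} At the common eigenvalues given by (i), $\Theta_\sigma=\tilde\Theta_\sigma$ and $\phi_\sigma=\tilde\phi_\sigma$. Hence $(\psi_\sigma-\tilde\psi_\sigma)(\alpha(z))=O(1/T)$. The square $\B$ being arbitrary, $\psi_\sigma=\tilde\psi_\sigma$ on $(0,\alpha_0)$. In \eqref{psi}, take $\sigma=1$ and let $\alpha\to0$: we get $f(1)=0$. Subtracting the two relations \eqref{psi} then gives $\Ab(f'/x)=0$ on $(s_0,1)$. So $f=q-\tilde q$ vanishes on $[s_0,1]$.
\end{proof}

Deeper inside, the curves $J_+$ and $J_-$ may meet modulo $\Z^2$, and \eqref{sets} no longer tells the two signs apart. We shall instead use the exact equalities in (i).

\subsection{A local Borg--Marchenko theorem}

The use of a complex angular momentum for uniqueness is classical (see Ramm \cite{ram}), and local versions for Dirac systems are due to Daud\'e, Gobin and Nicoleau \cite{dgn}. We need the following form, which we prove by the argument of Bennewitz \cite{ben}.

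\begin{prop}\label{bm}
Let $V,\tilde V\in\V$, $0<r\leq1$ and $\tau>0$. Suppose that for $\sigma=\pm1$ and $\lambda=0,1$,
$$m_\sigma(r,k,\lambda)-\tilde m_\sigma(r,k,\lambda)=O(e^{-\tau k})\qquad\text{as }k\to+\infty\text{ in }\R.$$
Then $V=\tilde V$ on $[re^{-\tau/2},r]$.
\end{prop}

\begin{proof}
Fix $\lambda\in\{0,1\}$. For $a\in\C$, write \eqref{Ha} as $Y'=\mathcal MY$, with
$$\mathcal M=\begin{bmatrix}a/x-p&\lambda-v-q\\-(\lambda-v+q)&-a/x+p\end{bmatrix}.$$
Let $\Phi(x,a)$ be the fundamental matrix with $\Phi(r,a)=\mathrm{Id}$, and fix $x\in[re^{-\tau/2},r]$. The matrix $\Phi$ is entire in $a$ and has determinant $1$. Differentiating $|Y|^2$ gives $\|\Phi\|\leq C(r/x)^{|\re a|}$. So $\Pi=\Phi\tilde\Phi^{-1}$ is entire of exponential type in $a$, and bounded on the imaginary axis.

Let $a=k\to+\infty$ and $m=m_+(r,k,\lambda)$. The solution $Y=\Phi\,(1,-m)^\top$ is the regular one, and $|Y(x)|\leq C(x/r)^k$ by the equality in \eqref{logder}. The solution $W=\Phi\,(0,1)^\top$ satisfies $|W(x)|\leq C(r/x)^k$. We have
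$$\Pi=(Y\ \ W)\begin{bmatrix}1&0\\m-\tilde m&1\end{bmatrix}(\tilde Y\ \ \tilde W)^{-1},$$
and therefore
$$\|\Pi\|\leq C\big(|Y||\tilde W|+|W||\tilde Y|+|m-\tilde m||W||\tilde W|\big)\leq C'.$$
For $a\to-\infty$ the same argument applies to \eqref{sysZ} with $\sigma=-1$, which is conjugate to our system by a constant rotation. By the Phragm\'en--Lindel\"of principle in the four quadrants and Liouville's theorem, $\Pi$ does not depend on $a$.

Now $\Pi'=\mathcal M\Pi-\Pi\tilde{\mathcal M}$. The coefficient of $a$ in this identity shows that $\Pi=\operatorname{diag}(g,1/g)$. The diagonal entries give $g'=(\tilde p-p)g$ with $g(r)=1$, so $g$ is positive and independent of $\lambda$. The other entries give
$$\lambda-v-q=g^2(\lambda-\tilde v-\tilde q),\qquad g^2(\lambda-v+q)=\lambda-\tilde v+\tilde q .$$
Comparing $\lambda=0$ and $\lambda=1$, we get $g=1$, and then $V=\tilde V$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
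We normalize $\tilde p$ as in Proposition \ref{boundary} and show that $V=\tilde V$. Let $r$ be the infimum of the $x$ such that $V=\tilde V$ on $[x,1]$. Then $r\leq s_0$. Suppose that $r>0$, and set
$$\Delta_\sigma(k,\lambda)=\tfrac12\big(m_\sigma(r,k,\lambda)-\tilde m_\sigma(r,k,\lambda)\big).$$
By Lemma \ref{lem-ric}, $\Delta_\sigma$ is holomorphic and bounded by $1$ on $\Omega_r$.

Fix a square $\B$ as in Proposition \ref{boundary}(i). We have $\cos\alpha>s_0\geq r$ on $\B$. So there is $\vartheta<1$ such that, for $T$ large and all labels $z=(k,n)\in T\B$,
$$0<\lambda_\sigma(z)\leq\vartheta\rho_k,\qquad\text{where }\rho_k=(k-M)/r .$$
If $\lambda_\sigma(z)=\tilde\lambda_\sigma(z)$, the two regular solutions satisfy the same equation on $[r,1]$ and the same condition at $1$. They are proportional there, and so $\Delta_\sigma(k,\lambda_\sigma(z))=0$.

By (i), there is $c_1>0$ with the following property. For at least $c_1T$ values of $k\in\mathbb A\cap[c_1T,T]$, the function $\Delta_\sigma(k,\cdot)$, holomorphic in $|\lambda|<\rho_k$, has at least $c_1T$ distinct zeros in $|\lambda|\leq\vartheta\rho_k$. At $\lambda\in\{0,1\}$, the Blaschke factor of each of these zeros has modulus at most $(1+\vartheta)/2$ for $T$ large. The maximum principle then gives, for these $k$,
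$$|\Delta_\sigma(k,\lambda)|\leq\Big(\frac{1+\vartheta}2\Big)^{c_1T},\qquad\lambda=0,1 .$$
So Lemma \ref{lem-half} applies to $k\mapsto\Delta_\sigma(k+M+1,\lambda)$, and $\Delta_\sigma(k,\lambda)=O(e^{-\tau k})$ as $k\to+\infty$, for some $\tau>0$. By Proposition \ref{bm}, $V=\tilde V$ on $[re^{-\tau/2},1]$. This contradicts the definition of $r$. Hence $r=0$.
\end{proof}

\noindent\textit{Remarks.}
\begin{itemize}
\item Taking $p=0$ and $q$ constant, we recover the mass and the electric potential of the Dirac operator from which \cite{ser} starts. Taking $v=0$, we recover the AKNS potential of \cite{ser,gghn3}. In both cases the potential is in $\V$ and the boundary condition is \eqref{bag}.
\item Removing finitely many values from $\mathbb A$ changes $\Sigma(V)\cap[0,T]$ by $o(T^2)$ points. So the theorem also covers the partial waves $|a|\in\frac{d-1}2+\{0,1,2,\dots\}$ of the ball in any dimension $d\geq2$.
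\item Condition \eqref{bag} is what separates $J_+$ from $J_-$ at $\alpha=0$, and smoothness is what makes the determinant method applicable. We do not treat other boundary conditions or $L^2$ potentials. We also do not know whether a positive proportion of common eigenvalues already implies (b).
\end{itemize}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{lem}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For $g$ continuous on $(0,1]$, or non-negative, Fubini's theorem gives
\begin{equation}\label{abel1}
\Ab(\Ab g)(s)=\frac\pi2\int_s^1x\,g(x)\,dx .
\end{equation}
So a continuous $g$ is determined on $[s_0,1]$ by the values of $\Ab g$ on this interval. We also use
\begin{equation}\label{abel2}
s\,\Ab(x^{-2})(s)=\Ab\mathsf K(s)=\arccos s,\qquad
\mathsf K(x)=\frac2\pi\int_x^1\frac{dt}{\sqrt{(1-t^2)(t^2-x^2)}} .
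\end{equation}
The first integral is elementary, and the second follows from \eqref{abel1}. The function $\mathsf K$ extends continuously to $(0,1]$, and $\mathsf K(x)\sim\frac2\pi\ln(1/x)$ as $x\to0$.

\subsection{Linear images of the curve $\gamma$}

Recall that $\gamma(\alpha)=(\alpha,\pi)/\sin\alpha$, viewed as a column. The next lemma is a quantitative form of the fact that the identity is the only linear map sending an arc of $\gamma$ into $\gamma$.

\begin{lem}\label{lem-curve}
Let $I\subset(0,\pi/2)$ be a compact interval, $R\geq1$ and $\eta>0$. Let $E\neq E'$ be $2\times2$ integer matrices with entries bounded by $R$, such that $(E\ E')$ has rank $2$. Then the set
$$\mathcal S=\{\alpha\in I:\ |E\gamma(\alpha)-E'\gamma(\alpha')|\leq\eta\text{ for some }\alpha'\in I\}$$
has measure at most $CR\,\eta^{1/3}$, where $C$ depends only on $I$.
\end{lem}

\begin{proof}
We may assume that $\tau=R\eta^{1/3}$ is small and that $\mathcal S$ is not empty.

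Suppose first that $\det E'=0$. There is a non-zero integer row $t$ of size $O(R)$ with $tE'=0$. By the rank condition, $e=tE\neq0$. On $\mathcal S$ we have $e_1\alpha+\pi e_2=O(R\eta)$, so $\mathcal S$ has measure $O(R\eta)$.

Suppose now that $E'$ is invertible. The matrix $L=(l_{ij})=E'^{-1}E$ is not the identity, and its entries are rational with a common denominator at most $2R^2$. Put
$$\ell(\alpha)=l_{21}\alpha/\pi+l_{22},\qquad\mu(\alpha)=(l_{11}\alpha+\pi l_{12})/\ell(\alpha).$$
On $\mathcal S$ we have $L\gamma(\alpha)=\gamma(\alpha')+O(R\eta)$, that is,
$$\ell=\sin\alpha/\sin\alpha'+O(R\eta),\qquad\mu=\alpha'+O(R\eta).$$
So there is $c>0$, depending only on $I$, such that $\mathcal S$ lies in the set $I'\subset I$ where $c\leq\ell\leq1/c$ and $c\leq\mu\leq\pi/2-c$. This set is defined by linear inequalities, so it is an interval. The function $g=\ell\sin\mu-\sin\alpha$ is $O(R\eta)$ on $\mathcal S$. Since $\mu'=\det L/\ell^2$ and $\ell''=0$, we have on $I'$
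\begin{equation}\label{ode}
g''+g=\Big(1-\frac{(\det L)^2}{\ell^4}\Big)\,\ell\sin\mu .
\end{equation}

\emph{Case 1: $l_{21}\neq0$ or $|l_{11}|\neq|l_{22}|$.} If $l_{21}\neq0$, then $\big|\ell-|\det L|^{1/2}\big|\geq\tau/(2\pi R^2)$ outside an interval of length $2\tau$. If $l_{21}=0$, the first factor in \eqref{ode} is $1-l_{11}^2/l_{22}^2$, and $\big||l_{11}|-|l_{22}|\big|\geq1/(2R^2)$. In both situations $|g''+g|\geq c'\tau R^{-2}$ on $I'$, outside an interval of length $2\tau$. The second derivative of $g/\cos\alpha$ with respect to $\tan\alpha$ is $(g''+g)\cos^3\alpha$. Recall that if $|y''|\geq\beta$ on an interval, then $\{|y|\leq\varepsilon\}$ has measure $O(\sqrt{\varepsilon/\beta})$. Hence $\mathcal S$ has measure at most $2\tau+C(R^3\eta/\tau)^{1/2}=O(\tau)$.

\emph{Case 2: $l_{21}=0$ and $l_{11}=-l_{22}$.} Then $\ell$ is constant and $\mu'=-1$. So $g'=-\ell\cos\mu-\cos\alpha\leq-c'$ on $I'$, and $\mathcal S$ has measure $O(R\eta)$.

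\emph{Case 3: $l_{21}=0$ and $l_{11}=l_{22}$.} Then $\mu=\alpha+\mu_0$ with $\mu_0=\pi l_{12}/l_{22}\in(-\pi/2,\pi/2)$, and $g=\im\big((\ell e^{i\mu_0}-1)e^{i\alpha}\big)$. Since $L$ is not the identity,
$$|\ell e^{i\mu_0}-1|\geq c'\big(|\ell-1|+|\mu_0|\big)\geq c''R^{-2}.$$
So $\mathcal S$ has measure $O(R^3\eta)=O(\tau)$.
\end{proof}

\subsection{A lemma on bounded holomorphic functions}

\begin{lem}\label{lem-half}
Let $\varphi$ be holomorphic with $|\varphi|\leq1$ in $\{\re k>0\}$, and let $0<c<1$. Suppose that for arbitrarily large $T$ there are at least $cT$ points of $[cT,T]$, at mutual distances at least $1$, where $|\varphi|\leq e^{-cT}$. Then there is $\tau>0$ such that $|\varphi(k)|\leq e^{-\tau k}$ for all $k>0$.
\end{lem}

\begin{proof}
Fix an integer $L\geq2\ln(12/c)$. Keeping every $L$-th point, we obtain $n=\lfloor cT/L\rfloor$ points $k_1<\dots<k_n$ with $|k_i-k_j|\geq L|i-j|$. Let
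$$B(k)=\prod_{i=1}^n\frac{k-k_i}{k+k_i},$$
and let $B_j$ be the same product without its $j$-th factor. For $T$ large,
$$|B_j(k_j)|\geq\Big(\frac L{2T}\Big)^{n-1}(j-1)!\,(n-j)!\geq\Big(\frac{L(n-1)}{4eT}\Big)^{n-1}\geq\Big(\frac c{12}\Big)^n\geq e^{-cT/2}.$$
So $\varphi_1=\sum_j\varphi(k_j)B_j/B_j(k_j)$ is bounded by $\varepsilon_T=ne^{-cT/2}$ in the half-plane, and agrees with $\varphi$ at each $k_j$. The maximum principle gives $|\varphi-\varphi_1|\leq(1+\varepsilon_T)|B|$. For $0<k<cT$,
$$|B(k)|\leq\exp\Big(-2k\sum_i1/k_i\Big)\leq e^{-2kn/T}.$$
Fixing $k$ and letting $T\to\infty$, we get $|\varphi(k)|\leq e^{-2ck/L}$.
\end{proof}

\end{document}
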